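\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\BCK}{\operatorname{BCK}}
\newcommand{\BoolBCK}{\operatorname{BoolBCK}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Upper Bounds for CSP Non-redundancy via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy of a predicate is the largest number of clauses that can be placed on $n$ variables so that none follows from the others. Brakensiek, Conlon, Guruswami, He, Nie, Sankar and Yu recently used locally correctable and locally decodable codes to bound it for the BCK predicate, for its Boolean variant, and for two related Boolean predicates.

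We give short proofs of all three of their theorems from first principles. The codes are replaced by the fact that a symmetric matrix whose square has small trace has few large eigenvalues.

The simpler argument also gives better bounds. The exponent drops from $4/3$ to $6/5$ for BCK, from $3/2$ to $4/3$ for its Boolean variant, and from $8/3$ and $13/5$ to $7/3$ for the other two predicates. No logarithmic factors remain.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is \emph{non-redundant} if none of its clauses is implied by the rest. For a predicate $R$, let $\NRD(R,n)$ be the largest size of such an instance on $n$ variables. This parameter was introduced by Bessiere, Carbonnel and Katsirelos~\cite{BCK20}, and it is closely tied to kernelization~\cite{Car22}, sparsification~\cite{BG25} and streaming~\cite{SV26}. For example, a non-redundant system of homogeneous linear equations is linearly independent, so it has at most $n$ members. In contrast, the $\binom n2$ clauses $x_i\vee x_j$ together are non-redundant.

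It is not known which predicates have linear non-redundancy. The standard test case, which goes back to~\cite{BCK20}, is the set of non-identity permutations of three symbols:
\[
\BCK=\{021,\,102,\,120,\,201,\,210\}\subseteq\{0,1,2\}^3.
\]
Brakensiek and Guruswami~\cite{BG25} proved $\NRD(\BCK,n)=O(n^{3/2}\log n)$, and the logarithm was removed in~\cite{BGJ25}. The best bound to date is $O(n^{4/3})$, due to Brakensiek, Conlon, Guruswami, He, Nie, Sankar and Yu~\cite{BCG26}.

The Boolean counterpart $\BoolBCK\subseteq\{0,1\}^{3\times3}$ consists of the five permutation matrices other than the identity $I$. Here the best bound is $O(n^{3/2}\log^{5/2}n)$, also from~\cite{BCG26}. No superlinear lower bound is known for either predicate.

\subsection{Our Contributions}

Our first contribution is an elementary proof of Theorem~1.1 of~\cite{BCG26}.

\begin{theorem}\label{thm:BCK}
$\NRD(\BCK,n)=O(n^{4/3})$.
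\end{theorem}

The same method gives the same exponent in the Boolean setting, which strengthens Theorem~1.2 of~\cite{BCG26}.

\begin{theorem}\label{thm:Bool}
$\NRD(\BoolBCK,n)=O(n^{4/3})$.
\end{theorem}

The third theorem of~\cite{BCG26} concerns punctured matrices. Fix a cell $s$ of the $3\times3$ grid. Let $Q_s\subseteq\{0,1\}^8$ consist of the six permutation matrices with cell $s$ deleted, and let $P_s\subset Q_s$ consist of the five that do not come from $I$. Put
\[
R_s=(P_s\times\{0\})\cup(Q_s\times\{1\}).
\]
Read in row-major order, $R_{(3,3)}$ and $R_{(3,2)}$ are the predicates $R_1$ and $R_2$ of~\cite{BCG26}. That paper bounds their non-redundancy by $n^{8/3}\log^{O(1)}n$ and $n^{13/5}\log^{O(1)}n$, respectively. It also derives the lower bound $\Omega(n^{11/5})$ from~\cite{BGJ26}, so neither exponent is an integer. We improve both upper bounds with one argument.

\begin{theorem}\label{thm:R}
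For every cell $s$, we have $\NRD(R_s,n)=O(n^{7/3})$.
\end{theorem}

Finally, replacing a second power by a fourth power in the proof of Theorem~\ref{thm:BCK} lowers its exponent.

\begin{theorem}\label{thm:sixfifths}
$\NRD(\BCK,n)=O(n^{6/5})$.
\end{theorem}

None of the proofs relies on an outside result beyond the spectral theorem for real symmetric matrices.

\subsection{Our Techniques}

The outline is due to Brakensiek and Guruswami~\cite{BG25}, and we use it in the form given in~\cite{BCG26}. Consider a non-redundant instance with $m$ clauses, and pass to a subinstance in which every variable lies in at least $d\approx m/n$ clauses. The assignments that witness non-redundancy, written as $0/1$ vectors, satisfy many linear equations. They therefore lie in a space of small dimension $k$. Quadratic polynomials tell the witnesses apart, so $m=O(k^2)$. The difficulty is to bound $k$.

For $\BCK$, the proof in~\cite{BCG26} builds a locally correctable code. It then obtains $k=O(n/d)$ from the rank bound for design matrices of Dvir, Saraf and Wigderson~\cite{DSW14}, which rests on a matrix scaling theorem. The Boolean results need three further hypergraph lemmas. Each combines vertex contractions, a dyadic decomposition, a forest or counting argument, and a bound for locally decodable codes.

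\paragraph{The Trace Perspective.}
The equations for $\BCK$ have the form $z_a+z_b+z_c=0$. Averaging those that contain a given variable shows that every solution satisfies $Tz=-z$, where $T$ is a nonnegative matrix with row sums $2$ and entries at most $1/d$. Hence $k\le\tr(T^2)\le 2n/d$.

Bounding rank by a second moment is a classical device (see~\cite{Alo09}), and it is the last step of the proofs in~\cite{BDWY11,DSW14}. The point here is that all coefficients equal $1$, so this step suffices by itself. Having $T$ explicitly also lets us use $\tr(T^4)$. This trace is small because of the absence of certain four-cycles, which was observed in~\cite{BGJ25}.

\paragraph{Boolean Instances.}
The argument of~\cite{BCG26} uses the equations saying that each row and column of a permutation matrix sums to $1$. Many clauses can share a row or column, so these equations may repeat, and this causes both the case analysis and the weaker exponents. We use a different equation: an entry of a permutation matrix, plus $1$, equals the sum of the four entries outside its row and column.

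We show that, after $O(n)$ clauses are discarded, two variables in different rows and different columns of a clause determine that clause. The new equations then never repeat, and the trace argument applies again. It still applies when a cell is deleted, so a single lemma gives Theorems~\ref{thm:Bool} and~\ref{thm:R}.

\section{Preliminaries}

\subsection{Notation, CSPs, and Non-redundancy}

The notation $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$. An \emph{instance} for a predicate $R\subseteq D^r$ is a pair $(V,E)$ with $E\subseteq V^r$, which we treat as a hypergraph. For a map $f$ on $V$ and an edge $e$, we write $f(e)=(f(e_1),\dots,f(e_r))$.

\begin{definition}
An instance $(V,E)$ is \emph{non-redundant} if there are \emph{witnesses} $f_g\colon V\to D$, one for each $g\in E$, such that for all $e,g\in E$ we have $f_g(e)\notin R$ exactly when $e=g$. The maximum of $|E|$ over non-redundant instances with $|V|=n$ is $\NRD(R,n)$.
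\end{definition}

Subinstances of a non-redundant instance are non-redundant. As usual, we may assume that an instance is \emph{$r$-partite}, meaning that $E\subseteq V_1\times\dots\times V_r$ for a partition $V=V_1\cup\dots\cup V_r$. To arrange this, make $r$ copies of each vertex, use the $i$th copy in the $i$th coordinate, and let each witness give all copies the original value. This multiplies the number of vertices by $r$.

\begin{lemma}\label{lem:peel}
A hypergraph with $N$ vertices and $m\ge1$ edges has a subhypergraph with at least $m/2$ edges and minimum degree at least $m/(2N)$.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of degree less than $m/(2N)$, together with its edges. Fewer than $m/2$ edges are lost.
\end{proof}

\subsection{Polynomials and Traces}

We need two standard facts from linear algebra. The first is the usual polynomial method, used for CSPs in~\cite{JP19,CJP20,BG25}.

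\begin{lemma}\label{lem:poly}
Let $(z_g)_{g\in E}$ be points of a $k$-dimensional real affine space. Let $(h_e)_{e\in E}$ be polynomials of degree at most $t$ such that $h_e(z_g)\ne0$ exactly when $e=g$. Then $|E|\le(k+1)^t$.
\end{lemma}

\begin{proof}
Evaluating at the points $z_g$ shows that the $h_e$ are linearly independent as functions on the affine space. There are at most $(k+1)^t$ monomials of degree at most $t$ in $k$ variables.
\end{proof}

In the second fact, $\deg$ refers to the hypergraph, $u\sim v$ denotes adjacency in the graph, and $\sum_{u\sim v}$ runs over ordered pairs.

\begin{lemma}\label{lem:trace}
Let $(V,E)$ be a hypergraph of minimum degree at least $d>0$. Let $G$ be a simple graph on $V$ in which each vertex $v$ has at most $c\deg(v)$ neighbors. Set $T_{uv}=1/\deg(u)$ if $u\sim v$, and $T_{uv}=0$ otherwise. Suppose that $\lambda>0$ and that $K\subseteq\R^V$ is a subspace with
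\[
\Big|\sum_{u\sim v}z_uz_v\Big|\ge\lambda\sum_{v}\deg(v)\,z_v^2\qquad\text{for all }z\in K.
\]
Then $\dim K\le\lambda^{-2j}\tr(T^{2j})$ for every integer $j\ge1$. In particular, $\dim K\le c|V|/(\lambda^2d)$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, and let $\Delta$ be the diagonal matrix with entries $\deg(v)$. Then $T=\Delta^{-1}A$ is similar to the symmetric matrix $B=\Delta^{-1/2}A\Delta^{-1/2}$. The hypothesis says that $|y^\top By|\ge\lambda\|y\|^2$ for all $y\in\Delta^{1/2}K$. This inequality fails for every nonzero vector in the span of the eigenvectors of $B$ with eigenvalues in $(-\lambda,\lambda)$. So at least $\dim K$ eigenvalues have absolute value at least $\lambda$, which gives the first claim.

The entries of $T$ lie in $[0,1/d]$ and its row sums are at most $c$. Hence $\tr(T^2)=\sum_{u,v}T_{uv}T_{vu}\le c|V|/d$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:BCK} and~\ref{thm:sixfifths}}

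\begin{proof}[Proof of Theorem~\ref{thm:BCK}]
Take a tripartite non-redundant instance on $N=3n$ vertices. We call $0,1,2$ \emph{colors}, and write $\chi_g^i$ for the indicator vector of the set of vertices to which $f_g$ gives color $i$.

\paragraph{Cleaning.}
Suppose that $f_e(e)$ omits color $i$. Then $z_{e_1}+z_{e_2}+z_{e_3}-1$ is nonzero at $\chi_e^i$ and vanishes at $\chi_g^i$ for all $g\ne e$. By Lemma~\ref{lem:poly}, there are at most $N+1$ such edges for each $i$. Discard them, and let $m$ be the number of edges left. We may assume $m\ge1$, and it suffices to show $m\lesssim N^{4/3}$.

By Lemma~\ref{lem:peel}, the remaining edges contain a subinstance $(V,E)$ with $|E|\ge m/2$ and minimum degree at least $d=m/(2N)$. Restrict the witnesses to $V$. For all $e,g\in E$,
\begin{equation}\label{eq:promise}
f_g(e)\text{ is a permutation of the colors, and } f_g(e)=012\text{ exactly when }e=g.
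\end{equation}
No two edges $e\neq g$ share two vertices, since otherwise the permutation $f_g(e)$ would agree with $012$ in two places and hence equal it.

\paragraph{Bounding the dimension.}
Let
\[
K=\{z\in\R^V: z_{e_1}+z_{e_2}+z_{e_3}=0\text{ for all }e\in E\},\qquad k=\dim K.
\]
Let $G$ join two vertices when they lie in a common edge. That edge is unique, so $v$ has $2\deg(v)$ neighbors, and every $z\in K$ satisfies
\[
0=\sum_{e\in E}(z_{e_1}+z_{e_2}+z_{e_3})^2=\sum_v\deg(v)\,z_v^2+\sum_{u\sim v}z_uz_v.
\]
Lemma~\ref{lem:trace} with $c=2$ and $\lambda=1$ gives $k\le2N/d=4N^2/m$.

\paragraph{Counting the edges.}
Each $\chi_g^i$ sums to $1$ on every edge, so it lies in $\frac13\mathbf 1+K$. Thus the points $(\chi_g^0,\chi_g^1)$ lie in an affine space of dimension $2k$. By~\eqref{eq:promise}, the polynomial $h_e(z,z')=z_{e_1}z'_{e_2}$ is nonzero at $(\chi_g^0,\chi_g^1)$ exactly when $e=g$. Lemma~\ref{lem:poly} now gives
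\begin{equation}\label{eq:count}
m/2\le(2k+1)^2.
\end{equation}
Hence $m\lesssim1+N^4/m^2$, and so $m\lesssim N^{4/3}$.
\end{proof}

The next proof is not needed for any of the other theorems.

\begin{proof}[Proof of Theorem~\ref{thm:sixfifths}]
Keep the notation above, and let $T$ be the matrix from Lemma~\ref{lem:trace}.

\paragraph{Excluding four-cycles.}
We claim that distinct vertices $u,w$ of the same part have at most one common neighbor in each other part, and so at most two in total. This is a case of~\cite[Lemma~4.3]{BGJ25}, and we include the argument.

Condition~\eqref{eq:promise} is preserved when the parts and the colors are permuted in the same way. So suppose that $u,w\in V_1$ have distinct common neighbors $b,b'\in V_2$. Let $f$ be the witness of the edge through $u$ and $b$, so that $f(u)=0$ and $f(b)=1$. The edge through $u,b'$ must be colored $021$, and the edge through $w,b$ must be colored $210$. Then $f(w)=f(b')=2$, which contradicts~\eqref{eq:promise} for the edge through $w,b'$.

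\paragraph{The fourth moment.}
In a closed walk $v_1v_2v_3v_4$ of $G$, consecutive vertices lie in different parts. There are only three parts, so either $v_1,v_3$ or $v_2,v_4$ lie in the same part. By cyclic symmetry,
\[
\tr(T^4)\le2\sum_{u,w\text{ in the same part}}(T^2)_{uw}(T^2)_{wu}.
\]
Since $(T^2)_{uu}\le2/d$, the terms with $u=w$ sum to at most $4N/d^2$. For $u\neq w$, the claim gives $(T^2)_{wu}\le2/d^2$. The rows of $T^2$ sum to $4$, so these terms sum to at most $8N/d^2$.

Lemma~\ref{lem:trace} with $j=2$ therefore gives $k\le24N/d^2=96N^3/m^2$. By~\eqref{eq:count}, we have $m\lesssim1+N^6/m^4$, and so $m\lesssim N^{6/5}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Bool}}

We index coordinates by the cells of the $3\times3$ grid, and write $p\perp q$ if the cells $p,q$ share neither a row nor a column. Fix a cell $s$, and let $S$ be the set of the other eight cells. A permutation matrix is determined by its restriction to $S$. We prove the main estimate with $s$ deleted, so that it also serves for Theorem~\ref{thm:R}.

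\begin{lemma}\label{lem:main}
Let $(V,E)$ be an $8$-partite hypergraph on $N$ vertices whose parts are indexed by $S$, and let $f_g\colon V\to\{0,1\}$ be given for each $g\in E$. Suppose that for all $e,g\in E$, the tuple $f_g(e)$ is the restriction to $S$ of a permutation matrix $\pi_g(e)$, and that $\pi_g(e)=I$ exactly when $e=g$. Then $|E|\lesssim N^{4/3}$.
\end{lemma}

\begin{proof}
We follow the three steps in the proof of Theorem~\ref{thm:BCK}.

\paragraph{Cleaning.}
For $v\in V$, let $x_v=(f_g(v))_{g\in E}\in\R^E$. Let $L$ be the span of these vectors and $\mathbf 1$, so that $\dim L\le N+1$. For an edge $e$ and a permutation matrix $\sigma$, let $y_{e,\sigma}\in\R^E$ be the indicator vector of $\{g:\pi_g(e)=\sigma\}$. In particular, $y_{e,I}$ is the standard basis vector $\delta_e$.

An even permutation matrix $\sigma$ and an odd one $\tau$ have a common $1$ in some cell $p$, and no other permutation matrix has a $1$ there. So $y_{e,\sigma}+y_{e,\tau}=(\pi_g(e)_p)_{g\in E}$. This vector lies in $L$: it equals $x_{e_p}$ if $p\ne s$, and if $p=s$ it equals $\mathbf 1$ minus the vectors for the other two cells of that row. Taking first $\sigma=I$ and then an arbitrary even $\sigma$, we find that
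\[
y_{e,\sigma}\equiv\pm\delta_e\pmod L\qquad\text{for every permutation matrix }\sigma,
\]
where the sign is that of $\sigma$.

Now let $p\perp q$ be cells of $S$, and let $\sigma$ be the unique permutation matrix with a $1$ in both. Then $y_{e,\sigma}$ is the coordinatewise product of $x_{e_p}$ and $x_{e_q}$. Consequently, if two edges $e,e'$ agree at $p$ and $q$, then $\delta_e\equiv\delta_{e'}\pmod L$.

Keep only a set of edges whose vectors $\delta_e$ form a basis of $\R^E/L$. Their number is $m\ge|E|-N-1$, and
\begin{equation}\label{eq:unique}
\text{no two of them agree at both cells of a pair }p\perp q.
\end{equation}
We may assume $m\ge1$, and it suffices to show $m\lesssim N^{4/3}$. By Lemma~\ref{lem:peel}, the kept edges contain a subhypergraph $(V',E')$ with $|E'|\ge m/2$ and minimum degree at least $d=m/(2N)$.

\paragraph{Bounding the dimension.}
Let $K$ be the space of all $z\in\R^{V'}$ such that, for every $e\in E'$, the tuple $z(e)$ extends to a $3\times3$ matrix whose rows and columns all sum to $0$. Put $k=\dim K$.

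Let $M$ be any matrix with zero row and column sums, and put $W=\sum_{p\in S}M_p^2$. Inclusion--exclusion gives $\sum_{q\perp p}M_q=M_p$ for every cell $p$, where $q$ ranges over the full grid. Summing over ordered pairs, we get
\[
\sum_{p,q\in S,\ p\perp q}M_pM_q=\sum_{p\in S}M_p^2-M_s\sum_{p\perp s}M_p=W-M_s^2.
\]
The set $S$ consists of two cells in the row of $s$, two in its column, and four others. The entries in these three groups sum to $-M_s$, $-M_s$ and $M_s$. By Cauchy--Schwarz, $W\ge(\frac12+\frac12+\frac14)M_s^2$, and therefore
\begin{equation}\label{eq:form}
\sum_{p,q\in S,\ p\perp q}M_pM_q\ge\frac15\sum_{p\in S}M_p^2.
\end{equation}

Let $G$ join $e_p$ to $e_q$ whenever $e\in E'$ and $p\perp q$ are cells of $S$. A vertex $v$ has at most $4\deg(v)$ neighbors, with degrees taken in $E'$. By~\eqref{eq:unique}, each adjacent pair comes from exactly one edge. So summing~\eqref{eq:form} over $E'$ gives
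\[
\sum_{u\sim v}z_uz_v\ge\frac15\sum_v\deg(v)\,z_v^2\qquad\text{for all }z\in K.
\]
Lemma~\ref{lem:trace} with $c=4$ and $\lambda=1/5$ yields $k\le100N/d=200N^2/m$.

\paragraph{Counting the edges.}
The difference of two permutation matrices has zero row and column sums. Hence the restrictions to $V'$ of the maps $f_g$, for $g\in E'$, lie in one translate of $K$. Choose two diagonal cells $p,q\in S$. For $e\in E'$, the polynomial $z_{e_p}z_{e_q}$ is nonzero at $f_g$ exactly when $\pi_g(e)=I$, that is, when $e=g$. Lemma~\ref{lem:poly} gives $m/2\le(k+1)^2\lesssim1+N^4/m^2$, and so $m\lesssim N^{4/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bool}]
Take a $9$-partite non-redundant instance on $N=9n$ vertices. If $f_e(e)$ is not a permutation matrix, then one of its rows or columns does not sum to $1$. This gives a polynomial of degree $1$ that is nonzero at $f_e$ and vanishes at every other witness. By Lemma~\ref{lem:poly}, there are at most $N+1$ such edges, and we discard them.

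Every remaining edge has $f_e(e)=I$. Delete the part indexed by $s$. The edges stay distinct, because $f_e$ maps $e$, and no other edge, to the restriction of $I$. Lemma~\ref{lem:main} now applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:R}}

The reduction below is the one used in~\cite{BCG26}, where it is traced to~\cite{BGJ25}. We give it in full.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Take a $9$-partite non-redundant instance for $R_s$ on $N=9n$ vertices. Write its edges as $(e,w)$, where $e$ is indexed by $S$ and $w$ is the last vertex.

For $a\in\R^S$, let $M$ be the matrix that extends $a$ and in which the row of $s$ sums to $1$. Define the quadratic polynomial
\[
h(a)=M_s(M_s-1)+\sum_{\ell}\Big(1-\sum_{p\in\ell}M_p\Big)^2,
\]
where $\ell$ runs over the rows and columns. If $a\in\{0,1\}^S$, then $M_s$ is an integer and every term is nonnegative. So for such $a$, we have $h(a)=0$ exactly when $M$ is a permutation matrix, that is, when $a\in Q_s$.

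Suppose that the witness $f$ of $(e,w)$ has $f(e)\notin Q_s$. Then $z\mapsto h(z(e))$ is nonzero at $f$ and vanishes at every other witness. By Lemma~\ref{lem:poly}, there are at most $(N+1)^2$ such edges, and we discard them.

The witness $f$ of a remaining edge $(e,w)$ has $f(e)\in Q_s$ but violates $R_s$ on this edge. So $f(w)=0$ and $f(e)$ is the restriction of $I$. Since $f(w)=0$, we also have $f(e')\in P_s$ for every other edge $(e',w)$. Thus, for each fixed $w$, the tuples $e$ satisfy the hypothesis of Lemma~\ref{lem:main}, and there are $O(N^{4/3})$ of them. Summing over $w$ and adding back the discarded edges gives $O(N^{7/3})$.
\end{proof}

\section{Conclusion}

The bounds of~\cite{BCG26}, and stronger ones, follow from a trace estimate for an explicit matrix. Two questions remain.

First, is $\NRD(\BCK,n)$ linear? Higher powers of $T$ would lower the exponent if longer closed walks could be controlled. By~\cite[Lemma~4.3]{BGJ25}, looking at only two coordinates of each clause does not exclude six-cycles, so a further idea seems necessary.

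Second, does Lemma~\ref{lem:main} hold with exponent $6/5$? Our proof of Theorem~\ref{thm:sixfifths} does not carry over, because we have no corresponding restriction on four-cycles. By the construction in~\cite{BGJ26}, that exponent would be optimal, and it would give $\NRD(R_s,n)=\Theta(n^{11/5})$.

\end{document}
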